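# Entanglement entropy of random Heisenberg chains of any spin at their permutation-symmetric critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random spin-$s$ Heisenberg chains have a hierarchy of infinite-randomness critical points $\mathcal P_N$ at which $N$ valence-bond phases meet. Beyond the random-singlet case $N=2$, the effective central charge of these chains has been calculated only for $s=1$. We derive it for every $s$ and $N$, as an exact series with a two-sided bound on the remainder. The derivation uses strong subadditivity to encode the entropies of all decimated clusters in one stationary two-state random process. For spin 1 we obtain $1.2265<c_{\rm eff}<1.2275$, which corrects the published value $1.232$. For spin 3/2 we obtain $1.63<c_{\rm eff}<1.71$. As $s\to\infty$, the effective central charge of $\mathcal P_{2s+1}$ stays bounded, while that of the random-singlet phase grows as $\ln(2s+1)$. Hence no $c$-theorem holds among the infinite-randomness fixed points of Heisenberg chains.

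## I. Introduction

In a conformally invariant spin chain, a segment of length $L$ has entanglement entropy $(c/3)\ln L$, where $c$ is the central charge [1]. By Zamolodchikov's theorem [2], this coefficient can only decrease under the renormalization group (RG). Strongly random critical chains obey the same law after disorder averaging [3],

$$S_L\simeq \frac{c_{\rm eff}}{3}\ln L .\tag{1}$$

We use natural logarithms throughout. The effective central charge $c_{\rm eff}$ is simplest in the random-singlet (RS) phase [4,5], whose ground state is a product of two-spin singlets. For spin $s$ it equals $\ln(2s+1)$ [3,6,7].

Chains with $s\ge1$ also have critical points at which the frozen objects are clusters of arbitrarily many spins. Damle and Huse [8] identified these as permutation-symmetric fixed points $\mathcal P_N$. The transition out of the spin-1 Haldane phase [9] is $\mathcal P_3$. The transition between the two RS phases of the spin-3/2 chain [10] is $\mathcal P_4$, and it has recently been located by tensor-network calculations [11].

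The closest earlier work is that of Refael and Moore [6]. They classified the RG histories of the spin-1 chain, summed a truncated family of cluster entropies, and found $c_{\rm eff}=1.232$ with an estimated error of $10^{-3}$. Density-matrix RG later gave $1.17(4)$ [12]. A related calculation exists for Fibonacci anyons [13]. We know of no result for $N\ge4$.

Reference [6] also asked whether $c_{\rm eff}$ decreases (a) from a pure to a random fixed point, and (b) from one random fixed point to another. Parafermion chains violate (a) [14], and Fibonacci chains violate (b) [13]. All Heisenberg fixed points calculated so far have been consistent with both.

Our main result is the following. Let the $N$ competing phases carry labels from a set $\mathcal D\subset\{0,\dots,2s\}$, and let $h$ be the mean of $\ln(|a-b|+1)$ over distinct $a,b\in\mathcal D$. Then

$$c_{\rm eff}=\frac{12(N-1)^2}{N^2(N+1)}\Big[h+N\sum_{n\ge1}\theta^{\,n+1}\gamma_n\Big],\qquad \theta=\frac{N-2}{2(N-1)} .\tag{2}$$

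Here $\gamma_n$ is a finite combination of entropies of clusters with at most $n+3$ spins, and we prove that $0\le\gamma_n\le h$. Since $\theta<1/2$, the series converges geometrically for every spin. At the points $\mathcal P_{2s+1}$ it gives

$$1.2265<c_{\rm eff}<1.2275\quad(s=1),\qquad 1.63<c_{\rm eff}<1.71\quad(s=3/2),\tag{3}$$

$$\frac{10}{3}\le\liminf_{s\to\infty}c_{\rm eff}\le\limsup_{s\to\infty}c_{\rm eff}\le18 .\tag{4}$$

Equation (4) answers question (b) in the negative for Heisenberg chains. We also give an explicit flow $\mathcal P_3\to{\rm RS}$ along which $c_{\rm eff}$ increases.

As in Refs. [3,6], we work within the strong-disorder RG at its fixed point, and we make no further approximation. The numbers in Eq. (3) come from closed-form spectra listed in the Appendix.

Section II reviews the fixed points, and Sec. III outlines the calculation. Section IV finds the rate at which clusters form across a partition, and Sec. V finds their mean entanglement. Section VI derives Eqs. (3) and (4), and Sec. VII discusses them.

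## II. Review of the permutation-symmetric fixed points

### A. Domains and decimation rules

We use the following results of Ref. [8]. At low energy the chain is a sequence of valence-bond domains with labels in $\{0,\dots,2s\}$. The wall $(a,b)$ between domains $a$ and $b$ carries spin $|a-b|/2$, of dimension

$$d_{ab}=|a-b|+1 .$$

Each domain provides a bond $J$ between its two walls. With $\Omega$ the strongest remaining bond, define $\beta=\ln(\Omega/|J|)$ and $\Gamma=\ln(\Omega_0/\Omega)$.

An RG step removes the domain $c$ with the strongest bond. Let its neighbors be $a$ and $b$.

- If $a\ne b$, the walls $(a,c)$ and $(c,b)$ are projected onto their multiplet of spin $|a-b|/2$, which becomes the wall $(a,b)$. The other $\beta$'s are unchanged.
- If $a=b$, the two walls form a singlet. The neighboring domains merge and their $\beta$'s add. This is a Ma–Dasgupta step.

Every set $\mathcal D$ of $N\ge2$ labels has a fixed point. There each label is uniform among the $N-1$ values that differ from the preceding one, and the bonds are independent with distribution

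$$P(\beta)=\frac{\chi}{\Gamma}e^{-\chi\beta/\Gamma},\qquad \chi=N-1 .\tag{5}$$

Lengths scale as $L\sim\Gamma^N$. A relevant perturbation that disfavors one label drives the chain to the fixed point of the remaining labels. The spin-$s$ RS fixed point is $\mathcal D=\{0,2s\}$.

### B. The ground state

The RG ground state is a product of singlet *clusters*, one for each Ma–Dasgupta step. The wave function of a cluster is a tree of Wigner $3j$ symbols, with one vertex for each merger of two walls. Up to normalization, a $3j$ symbol is an isometry from any one of its spins into the other two. We may therefore read the tree starting from any of its lines.

## III. Overview of the entropy calculation

Fix a partition of the chain, with side $A$ on the left and side $B$ on the right. Only clusters with spins on both sides contribute to the entanglement, and their entropies add. At any stage, at most one wall has constituents on both sides. The contributing clusters therefore form one after another.

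Let $\bar\ell$ be the mean increase of $\ell=\ln\Gamma$ per cluster, and let $\bar S$ be the mean entanglement of a cluster. A segment has two ends, and each collects clusters until $\ell\simeq(\ln L)/N$. The renewal argument of Refs. [3,6] gives $S_L\simeq 2\bar S\ln L/(N\bar\ell)$, so that

$$c_{\rm eff}=\frac{6\bar S}{N\bar\ell}.\tag{6}$$

## IV. RG history at the partition

A bond with distribution (5) is decimated at rate $\chi$ per unit $\ell$. The decimation is a Ma–Dasgupta step with probability

$$p=\frac1{N-1},\qquad q\equiv1-p=2\theta .$$

Consider the nearest bond on either side of the bond or wall that contains the partition. Until it is removed, it is renormalized only from its far side, at rate $p\chi=1$. Conditioned on survival, its distribution $R$ obeys

$$\partial_\ell R=\Gamma\partial_\beta R+\Gamma R(0)R+P*R-R,$$

where $*$ denotes convolution. This is solved by $R=P$, so these bonds keep the fixed-point distribution throughout.

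### A. Partition inside a domain

Just after a cluster closes, the partition lies in a bond with distribution $Q=P*P$. This bond is renormalized from both sides. Its distribution, now normalized to the survival probability, obeys

$$\partial_\ell R=\Gamma\partial_\beta R+2(P*R-R).$$

The ansatz $R=fP+gQ$ of Ref. [3] gives

$$\dot f=-(\chi+1)f+\chi g,\qquad \dot g=f-\chi g,\qquad f(0)=0,\quad g(0)=1 .$$

Integrating both equations over $\ell$ yields $\int f\,d\ell=1/\chi$ and $\int g\,d\ell=(\chi+1)/\chi^2$. The mean lifetime of the bond is their sum, $(2\chi+1)/\chi^2$.

When the bond is decimated, its label $c$ is uniform by permutation symmetry. The labels $a,b$ of its neighbors are independent and uniform on $\mathcal D\setminus\{c\}$. With probability $p$ they agree, and a two-spin singlet forms. Otherwise the partition ends up inside the wall $(a,b)$.

### B. Partition inside a wall

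Each of the two bonds next to this wall is decimated at rate $\chi$. Successive steps therefore occur on side $A$ or $B$ independently, with probability $1/2$ each.

A step on side $A$ attaches a wall $(a',a)$, with $a'$ uniform on $\mathcal D\setminus\{a\}$. If $a'=b$, which has probability $p$, the cluster closes. Otherwise the wall containing the partition becomes $(a',b)$. Steps on side $B$ act on $b$ in the same way. Closure occurs at rate $2\chi p=2$, so this stage lasts $1/2$ on average.

The ferromagnetic or antiferromagnetic character of a step does not enter these probabilities. This is why all $N$ can be treated at once.

### C. Total time

Adding the two stages,

$$\bar\ell=\frac{2\chi+1}{\chi^2}+\frac q2=\frac{N(N+1)}{2(N-1)^2}.\tag{7}$$

This reproduces $\bar\ell=3$ for $N=2$ [3] and $\bar\ell=3/2$ for $N=3$ [6].

## V. Configurational entanglement

### A. Clusters as words

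Every wall attached to the cluster lies entirely on one side. Its internal structure is an isometry on that side, so we may treat it as a single spin. The cluster is then a linear chain of $3j$ symbols, which we describe as follows.

Let $w=w_1\cdots w_m$ be a word in the letters $A,B$. Choose a wall $W_0=(a,b)$ uniformly. At step $i$, replace the first label if $w_i=A$ and the second if $w_i=B$. The new label is uniform among the $N-2$ labels not in $W_{i-1}$. Call the resulting wall $W_i$, and let $X_i$ be the wall between the old label and its replacement.

Contracting the $3j$ symbols $(W_{i-1},X_i,W_i)$ gives a singlet of the spins $W_0,X_1,\dots,X_m,W_m$. For $m=0$ it is the singlet of two copies of $W_0$. We call $W_1,\dots,W_{m-1}$ the inner walls.

Place $X_i$ on side $w_i$, and place the two end spins on sides $x$ and $y$. Let $\Phi(xwy)$ be the entanglement entropy between the sides, averaged over labels. For example, $\Phi(AB)=h$ and $\Phi(AA)=0$.

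By Sec. IV, a cluster across the partition has the word $ABu$. The word $u$ has length $m$ with probability $pq^m$, and its letters are independent and unbiased. If $E_m$ is the mean of $\Phi(ABu)$ over $|u|=m$, then

$$\bar S=\sum_{m\ge0}pq^mE_m .\tag{8}$$

The function $\Phi$ is invariant under $A\leftrightarrow B$. It is also invariant under reversal of the word, because the label process is reversible. For any nonempty word $u$ it satisfies

$$\Phi(xxu)=\Phi(xu),\qquad \Phi(ABu)=\Phi(BAu).\tag{9}$$

For the first identity, note that $W_0$ and $X_1$ are an isometric image of $W_1$, and that $W_1$ is again uniform. For the second, fix $W_1=(a,b)$. In both words, the first vertex puts $(a,c)$ on side $A$ and $(c,b)$ on side $B$, with $c$ uniform outside $\{a,b\}$. By reversal, the same identities hold at the right end of a word.

### B. A probability measure on words

Define

$$\mu(w)=\tfrac12\big[\Phi(AwB)+\Phi(BwA)-\Phi(AwA)-\Phi(BwB)\big].\tag{10}$$

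Let $X_A$ be the set of $X_i$ on side $A$. The bracket is the label average of

$$S(W_0X_A)+S(X_AW_m)-S(W_0X_AW_m)-S(X_A).$$

This is nonnegative by strong subadditivity [15], so $\mu(w)\ge0$. For the empty word, $\mu=h$.

Now put $D(u)=\Phi(uB)-\Phi(uA)$, so that $2\mu(w)=D(Aw)-D(Bw)$. Then

$$2\mu(Aw)+2\mu(Bw)=D(AAw)-D(BAw)+D(ABw)-D(BBw).$$

By Eq. (9), the middle terms cancel and the outer ones reduce to $D(Aw)-D(Bw)$. The same argument applies at the other end. Hence

$$\mu(Aw)+\mu(Bw)=\mu(w)=\mu(wA)+\mu(wB).\tag{11}$$

These are Kolmogorov's consistency conditions. Thus $\mu(w)/h$ is the probability of the word $w$ in a *stationary random sequence* $\epsilon_0,\epsilon_1,\dots$ of letters. We will need only its two-point function,

$$\gamma_n\equiv h\,{\rm Prob}(\epsilon_0\ne\epsilon_n)=2\sum_{|v|=n-1}\mu(AvB).\tag{12}$$

Two earlier ideas are related to this construction. Conditional mutual information serves as a positive measure in holographic integral geometry [16], and conditioning on the state at the end of a chain underlies Birch's entropy bounds for hidden Markov processes [17]. The normalization (11) follows from the identities (9), which are specific to our problem.

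### C. Summing over all clusters

Let $y_m$ be the mean of $\Phi(AwB)$ over $|w|=m$, and let $\Delta_m=y_m-y_{m-1}$. Equation (9) gives $y_0=y_1=h$. The difference $\Delta_{n+1}-\Delta_n$ is the mean of

$$\Phi(AxvyB)-\Phi(AxvB)-\Phi(AvyB)+\Phi(AvB)$$

over letters $x,y$ and words $v$ of length $n-1$. By Eq. (9), this expression vanishes if $x=A$ or $y=B$. In the remaining case it equals $2\mu(AvB)$, as one sees by applying Eq. (9) to the four terms of Eq. (10). Therefore

$$\Delta_{n+1}-\Delta_n=2^{-n-1}\gamma_n .\tag{13}$$

Next split the average $y_m$ according to the first letter of $w$. The letter $A$ gives $y_{m-1}$. The letter $B$ gives the mean of $\Phi(ABw'B)$. By $A\leftrightarrow B$ and Eq. (9), this equals the mean of $\Phi(ABw'A)$, and so it equals $E_m$. Thus

$$y_m=\tfrac12(y_{m-1}+E_m),\qquad\text{or}\qquad E_m=y_m+\Delta_m .\tag{14}$$

Inserting Eqs. (13) and (14) into Eq. (8), and using $(1+p)/p=N$, we find

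$$\bar S=h+(1+p)\sum_{m\ge1}q^m\Delta_m=h+N\sum_{n\ge1}\theta^{\,n+1}\gamma_n .\tag{15}$$

Together with Eqs. (6) and (7), this proves Eq. (2).

To evaluate the coefficients, let $G_k$ be the mean of $\Phi(ABvAB)$ over $|v|=k$. This is an average over clusters of $k+4$ spins. Splitting $E_m$ according to whether its last two letters agree gives $E_m=\frac12(E_{m-1}+G_{m-2})$ for $m\ge2$. Equations (13) and (14) then determine every $\gamma_n$. The first four are

$$\begin{aligned}\gamma_1&=G_0-h, &\gamma_3&=4(G_2-G_1)-(G_0-h),\\ \gamma_2&=2(G_1-G_0),\qquad &\gamma_4&=8(G_3-G_2)-2(G_1-h).\end{aligned}\tag{16}$$

### D. Bounds on the coefficients

Equation (12) gives $0\le\gamma_n\le h$. Moreover, among the letters $\epsilon_0,\epsilon_m,\epsilon_{m+n}$, the number of unequal pairs is zero or two. Hence

$$|\gamma_m-\gamma_n|\le\gamma_{m+n}\le\gamma_m+\gamma_n,\qquad \gamma_m+\gamma_n+\gamma_{m+n}\le2h .\tag{17}$$

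In particular, $\gamma_n\le n\gamma_1$ and $\gamma_{2i}+\gamma_{2i+1}\ge\gamma_1$. The last sum in Eq. (15) therefore lies between $\gamma_1\theta^2/(1-\theta^2)$ and $\gamma_1\theta^2/(1-\theta)^2$, which gives

$$h+\frac{(N-2)^2}{3N-4}\,\gamma_1\ \le\ \bar S\ \le\ h+\frac{(N-2)^2}{N}\,\gamma_1 .\tag{18}$$

Four-spin clusters thus determine $c_{\rm eff}$ to within a factor of three for every $N$, although the mean cluster contains $N$ spins.

### E. Four-spin clusters

A cluster in $G_0$ has one inner wall $(a,b)$. Side $A$ holds $X=(a,c)$ and $X'=(a,c')$, and side $B$ holds $(c,b)$ and $(c',b)$. The labels $c,c'$ are independent and uniform outside $\{a,b\}$. We show that the entropy of this cluster satisfies

$$0\le S-\ln\frac{\Pi}{d_{ab}}\le1,\qquad \Pi=\max\big(d_{ac}d_{bc'},\,d_{ac'}d_{bc}\big).\tag{19}$$

*Lower bound.* In the three-spin singlet at the first vertex, the mutual information of $X$ and the inner wall is $\ln(d_{ac}d_{ab}/d_{bc})$. The spin $X'$ is obtained from the inner wall by a quantum channel, so $I(X{:}X')$ is no larger. Since $S=\ln(d_{ac}d_{ac'})-I(X{:}X')$, we get $S\ge\ln(d_{ac'}d_{bc}/d_{ab})$. Exchanging $c$ and $c'$ completes the bound.

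*Upper bound.* Let $\mathbf S,\mathbf S',\mathbf J$ be the spin operators of $X$, $X'$ and the inner wall. At each vertex one spin is the sum of the other two. In all three cases, the Casimir relation gives $4|\mathbf S\cdot\mathbf J|=d_{ac}d_{ab}-d_{bc}$. The projection theorem then yields

$$4|\langle\mathbf S\cdot\mathbf S'\rangle|=\frac{(d_{ac}d_{ab}-d_{bc})(d_{ac'}d_{ab}-d_{bc'})}{d_{ab}^2-1}\ \ge\ d_{ac}d_{ac'}-\frac{2\Pi}{d_{ab}} .\tag{20}$$

The density matrix of $XX'$ is constant on each multiplet of total spin $K$. Let $K_0$ be the smallest allowed $K$, and assign to multiplet $K$ the interval from $K^2-K_0^2$ to $(K+1)^2-K_0^2$. These intervals have lengths $2K+1$ and tile $(0,d_{ac}d_{ac'})$. The midpoint of each is the value of $\frac12d_{ac}d_{ac'}+2\,\mathbf S\cdot\mathbf S'$ on that multiplet.

Consider the step function equal to the density-matrix eigenvalue on each interval. It is a probability density with differential entropy $S$. By Eq. (20), its mean distance from one of the two endpoints is at most $\Pi/d_{ab}$. A density on a half-line with mean $\bar x$ has entropy at most $1+\ln\bar x$. This proves Eq. (19).

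## VI. Effective central charges

For $N=2$ we have $\theta=0$, and Eq. (2) gives the known RS value $c_{\rm eff}=h$.

### A. Spin 1

For $\mathcal D=\{0,1,2\}$,

$$c_{\rm eff}=\tfrac43h+\sum_{n\ge1}4^{-n}\gamma_n,\qquad h=\tfrac13\ln12=0.828302 .$$

Table I in the Appendix and Eq. (16) give

| $n$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $G_{n-1}$ | 1.191611 | 1.379318 | 1.573783 | 1.754939 |
| $\gamma_n$ | 0.36331 | 0.37541 | 0.41455 | 0.34722 |

The terms through $n=4$ sum to $1.226527$. The remainder is nonnegative. By Eq. (17) it is at most

$$\frac{\gamma_1+\gamma_4}{1024}+\frac{h}{3072}<0.000964 .$$

This proves the first part of Eq. (3). To three decimals, $c_{\rm eff}=1.227$.

### B. Spin 3/2

For $\mathcal D=\{0,1,2,3\}$,

$$c_{\rm eff}=\tfrac{27}{20}h+\tfrac95\sum_{n\ge1}3^{-n}\gamma_n,\qquad h=\tfrac16\ln288=0.9438 .$$

Table II gives $G_0=1.3822$ and $G_1=1.5970$, so that $\gamma_1=0.438$ and $\gamma_2=0.429$. The terms through $n=2$ sum to $1.623$.

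Equation (17) gives $\gamma_1\le\gamma_3+\gamma_4\le2h-\gamma_1$ and $\gamma_3\le\gamma_1+\gamma_2$. The remainder therefore lies between

$$\frac{\gamma_1}{45}>0.009\qquad\text{and}\qquad\frac{\gamma_1+2\gamma_2+2h}{45}+\frac h{90}<0.082 .$$

This proves the second part of Eq. (3).

### C. Large spin

Take $\mathcal D=\{0,\dots,2s\}$, so that $N=2s+1$, and apply Eq. (19) to $G_0$. The case $c=c'$ has probability $1/(N-2)$. In that case the mean of $\ln(\Pi/d_{ab})$ is $h$, so it contributes $O(1/N)$ to $\gamma_1$.

Otherwise, order the four labels as $x_1<x_2<x_3<x_4$. Of the three ways to pair them, the interlaced pairing has the largest product of dimensions, $C=d_{x_1x_3}d_{x_2x_4}$. There are two possibilities.

- With probability $1/3$, the interlaced pairing is $(ab)(cc')$. The total spin of one side is then at most $|c-c'|/2$, and that of the other side is at least $|c-c'|/2$. The two must be equal, so $S=\ln d_{cc'}=\ln(C/d_{ab})$.
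- With probability $2/3$, we have $\Pi=C$, and $S-\ln(C/d_{ab})$ lies between 0 and 1.

It follows that

$$\gamma_1=\frac{N-3}{N-2}\big(\langle\ln C\rangle-2h\big)+\delta,\qquad 0\le\delta\le\frac23+O(1/N).$$

As $N\to\infty$, $|a-b|/N$ has density $2(1-t)$ on $(0,1)$. Both $(x_3-x_1)/N$ and $(x_4-x_2)/N$ have density $12t(1-t)^2$. Integrating $\ln t$ against these densities gives

$$h=\ln N-\tfrac32+o(1),\qquad \langle\ln C\rangle=2\ln N-\tfrac{13}{6}+o(1).$$

Hence $\frac56-o(1)\le\gamma_1\le\frac32+o(1)$.

The prefactor in Eq. (2) behaves as $12/N$, so the term $h$ drops out. Equation (18) then gives $4\gamma_1-o(1)\le c_{\rm eff}\le12\gamma_1+o(1)$. This proves Eq. (4).

### D. An explicit flow along which $c_{\rm eff}$ increases

Let $M=2s$, and consider the $\mathcal P_3$ point with $\mathcal D=\{0,1,M\}$. Disfavoring the label 1 drives it to the spin-$s$ RS fixed point, where $c_{\rm eff}=\ln(M+1)$. For $M=2$ this is the flow examined in Ref. [6].

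Here $h=\frac13\ln[2M(M+1)]$. With three labels we always have $c=c'$, so a four-spin cluster has $S\le2\ln\min(d_{ac},d_{bc})$. Averaging over the three inner walls gives $G_0\le\frac23\ln4M$. Equations (2) and (18) now yield

$$c_{\rm eff}\le\tfrac89h+\tfrac49G_0\le\tfrac8{27}\ln\big[8M^2(M+1)\big]<\tfrac89\ln\big[2(M+1)\big].$$

The last expression is at most $\ln(M+1)$ when $M+1\ge2^8$. The effective central charge therefore increases along this flow for every $s\ge255/2$.

## VII. Discussion

Our spin-1 value lies outside the error estimate of Ref. [6]. In bits, we find $1.3271<\bar S<1.3282$, while that work gives $1.3327$ and describes it as an overestimate by about $10^{-3}$. It is indeed an upper bound, but the excess is about five times larger. Clusters of at most six spins already show this, since the terms through $n=3$, plus $h/192$, give $c_{\rm eff}<1.2295$.

The two calculations agree on $\bar\ell$. The two spectra marked † in Table I also agree with those derived in Ref. [6]. The final computer summation in that work is not itemized, so we cannot say where the difference arises. The numerical estimate of Ref. [12] is not precise enough to distinguish the two values.

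The spin-3/2 result is a prediction that could be tested at the transition located in Ref. [11]. It exceeds the values $\ln2$ and $\ln4$ of the two adjacent RS phases. For $s=1$ and $s=3/2$, then, $c_{\rm eff}$ decreases from $\mathcal P_{2s+1}$ to the RS phases.

Equation (4) shows that this ordering is reversed for all sufficiently large $s$. At $\mathcal P_N$, a cluster forms across the partition about once per $N/2$ units of $\ln L$, and it carries an entropy of order $N$. The two factors of $N$ cancel. In the RS phase, singlets form at a rate independent of $s$, and each carries $\ln(2s+1)$. Question (b) therefore has a negative answer for ordinary spins. The violating flows here end at a random-singlet point, whereas the anyonic one in Ref. [13] starts from one.

For question (a), the natural comparison [6] is with the integrable spin-$s$ chain, which has $c=3s/(s+1)$ [18]. Our values for $s=1$ and $s=3/2$ lie below $3/2$ and $9/5$. Since $10/3>3$, however, $\mathcal P_{2s+1}$ has the larger central charge for all sufficiently large $s$. If disorder drives the integrable point to $\mathcal P_{2s+1}$, that flow is also a counterexample. We have not shown that it does.

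Several questions remain open. We have not summed Eq. (2) in closed form, proved that $c_{\rm eff}$ converges as $s\to\infty$, or found the smallest spin at which either ordering is reversed. The large-spin statements concern RG fixed points, and reaching $\mathcal P_{2s+1}$ in a microscopic chain with $s\ge2$ requires tuning additional couplings [8].

## Appendix: Spectra of the small clusters

### 1. Rules

*Pair correlations.* Two spins $j,j'$ of a cluster are joined by a unique path in the tree. Applying the projection theorem at each vertex gives

$$\langle\mathbf S\cdot\mathbf S'\rangle=-\Lambda\sqrt{j(j+1)j'(j'+1)},\qquad \Lambda=\prod_{\rm vertices}\frac{j_1(j_1+1)+j_2(j_2+1)-j_3(j_3+1)}{2\sqrt{j_1(j_1+1)j_2(j_2+1)}} .\tag{A1}$$

At each vertex, $j_1$ and $j_2$ lie on the path and $j_3$ is the third spin. For $s=1$, a vertex contributes $-1/3$ between two spins 1/2, and $\sqrt{2/3}$ between spin 1/2 and spin 1.

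*Two spins.* A path that contains a spin 1/2, possibly at an end, transmits no tensor of rank above one. Then

$$\rho=\frac{1}{(2j+1)(2j'+1)}\left[1-\frac{3\Lambda\,\mathbf S\cdot\mathbf S'}{\sqrt{j(j+1)j'(j'+1)}}\right].\tag{A2}$$

*Three spins 1/2.* Rotation and time-reversal invariance give $8\rho=1-\sum_{i<k}\Lambda_{ik}\,\boldsymbol\sigma_i\cdot\boldsymbol\sigma_k$. Let $e_1$ be the sum of the three $\Lambda_{ik}$, and let $e_2$ be the sum of their pairwise products. With subscripts denoting multiplicities, the eigenvalues of $8\rho$ are

$$(1-e_1)_4,\qquad\Big(1+e_1\pm2\sqrt{e_1^2-3e_2}\Big)_2 .\tag{A3}$$

*Spins $(\frac12,\frac12,1)$, for $s=1$.* In the cases needed, the state is obtained from the three-spin singlet at one vertex by applying a rotation-covariant channel to each spin. Let $\eta,\eta',\zeta_1$ be the factors (A1) by which these channels multiply vector operators. Let $\zeta_2$ be the factor for the spin-1 quadrupole. It is 1 if that spin is untouched, and 0 if it passes through a spin 1/2. Expanding the singlet projector in tensor operators gives

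$$12\rho=1+\tfrac13\eta\eta'\,\boldsymbol\sigma\cdot\boldsymbol\sigma'-\zeta_1(\eta\boldsymbol\sigma+\eta'\boldsymbol\sigma')\cdot\mathbf S+\eta\eta'\zeta_2T .$$

The quadrupolar term $T$ vanishes on the singlet of the two spins 1/2. On their triplet it equals $\frac{20}3,-\frac{10}3,\frac23$ for total spin $K=0,1,2$. With $t_\pm=\zeta_1(\eta\pm\eta')$, the blocks of $12\rho$ are

$$\begin{aligned}K=0:&\quad1+2t_++\tfrac13\eta\eta'(1+20\zeta_2),\\ K=2:&\quad1-t_++\tfrac13\eta\eta'(1+2\zeta_2),\\ K=1:&\quad\begin{pmatrix}1+t_++\frac13\eta\eta'(1-10\zeta_2)&\sqrt2\,t_-\\ \sqrt2\,t_-&1-\eta\eta'\end{pmatrix}.\end{aligned}\tag{A4}$$

### 2. Spin 1

There are three types of wall, with spins $\frac12,\frac12,1$, and all three meet at every vertex. An inner wall recurs after two steps exactly when both steps are on the same side. Given $v$, there are thus three equally likely assignments of spins.

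The symmetries of $\Phi$ reduce $G_k$ to the words in Table I. In $G_2$, the words $AA$ and $AB$ have equal weight. In $G_3$, the words $AAA$, $AAB$ and $ABA$ have weights $\frac14,\frac12,\frac14$.

**Table I.** Clusters $ABvAB$ for $s=1$. Spins are written as $2j$. "Kept" lists the spins on one side of the partition. The parameters are $\Lambda$ for Eq. (A2), the three $\Lambda_{ik}$ for Eq. (A3), and $(\eta,\eta',\zeta_1,\zeta_2)$ for Eq. (A4). Spectra are unnormalized.

| $v$ | Inner walls | Prob. | Kept | Parameters | Spectrum | $S$ |
|---|---|---|---|---|---|---|
| empty | 2 | 1/3 | 11 | $2/3$ | $9,\,1_3$ | 0.836988 |
| | 1 | 2/3 | 11 | $1/9$ | $3,\,2_3$ | 1.368922 |
| $A$ | 11 | 1/3 | 11 | $-1/27$ | $6,\,7_3$ | 1.384182 |
| | 12 | 2/3 | 12 | $(2/3)^{3/2}$ | $7_2,\,1_4$ | 1.376886 |
| $AA$ | 111 | 1/3 | 11 | $1/81$ | $21,\,20_3$ | 1.386068 |
| | 212 | 1/3 | 11 | $4/9$ | $21,\,5_3$ | 1.136948 |
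| | 121 | 1/3 | 22 | $4/9$ | $7,\,5_3,\,1_5$ | 1.897209 |
| $AB$ | 211 † | 2/3 | 111 | $(18,-1,2)/27$ | $4_4,\,(23\pm\sqrt{313})_2$ | 1.519983 |
| | 121 | 1/3 | 112 | $(1,-\frac13,\frac23,0)$ | $4,\,1_5,\,(3\pm2\sqrt2)_3$ | 1.982504 |
| $AAA$ | 1111 | 1/3 | 11 | $-1/243$ | $60,\,61_3$ | 1.386269 |
| | 1212 | 2/3 | 12 | $(2/3)^{5/2}$ | $17_2,\,5_4$ | 1.609021 |
| $AAB$ | 1112 † | 1/3 | 111 | $(1,54,-2)/81$ | $14_4,\,(67\pm\sqrt{2977})_2$ | 1.528918 |
| | 2121 | 1/3 | 111 | $(12,3,-4)/27$ | $8_4,\,(19\pm\sqrt{193})_2$ | 1.783958 |
| | 1211 | 1/3 | 222 | see below | $28,\,4_5,\,(19\pm\sqrt{193})_3$ | 2.058470 |
| $ABA$ | 2112 | 1/3 | 112 | $(\frac23,\frac23,1,1)$ | $61,\,1_5,\,9_3,\,5_3$ | 1.587410 |
| | 1211 | 2/3 | 112 | $(1,\frac19,\frac23,0)$ | $17,\,2_5,\,(9\pm\sqrt{41})_3$ | 2.062430 |

For the row with three kept spins 1, cut the third inner wall $W$, which has spin 1/2. The first kept spin and $W$ have a density matrix proportional to $M_1$, which equals 7 on their doublet and 1 on their quartet (fourth row). The last two vertices map $W$ and the final spin 1/2 into the other two kept spins. This map is an isometry times $M_2^{1/2}$, where $M_2$ equals 3 on the singlet and 2 on the triplet (second row).

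The spectrum is therefore that of $M_1M_2$ on $1\otimes\frac12\otimes\frac12$. It is 14 for $K=0$ and 2 for $K=2$. For $K=1$, the diagonal entries of $M_1$ in the singlet–triplet basis are 3 and 5. That block of $M_1M_2$ has trace 19 and determinant 42, so its eigenvalues are $(19\pm\sqrt{193})/2$.

### 3. Spin 3/2

In $G_0$ and $G_1$, one side holds two spins. These spins and the inner walls share a label $b$, and their other labels form a walk on $\mathcal D\setminus\{b\}$ with consecutive entries distinct. All $b$ and all walks are equally likely. We group them under reversal and the reflection $a\to3-a$, and for $G_0$ also under exchange of the sides.

Equation (A2) gives every entry of Table II except the walk $2323$ with $b=0$. There the other side holds three spins 1/2, and Eq. (A3) applies with $\Lambda_{ik}=(10,3,-5)/18$.

**Table II.** Clusters for $s=3/2$. The ratios are those of the probabilities $p_K$ of total spin $K$, starting from $K=|j-j'|$. The entropy is $S=\sum_Kp_K\ln[(2K+1)/p_K]$. In $G_0$, starred entries have weight $1/6$ and the others $1/12$. Each entry of $G_1$ has weight $1/24$.

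| $G_0$: $b$; walk | $p_K$ | $S$ | $G_1$: $b=0$ | $p_K$ | $S$ | $G_1$: $b=1$ | $p_K$ | $S$ |
|---|---|---|---|---|---|---|---|---|
| 0; 121 | 3:1 | 0.8370 | 1231 | 2:1 | 1.0027 | 2302 | 1:2 | 1.3689 |
| 0; 131 | 2:1 | 1.0027 | 2132 | 16:33:5 | 1.7021 | 3203 | 8:21:25 | 2.1791 |
| 0; 132 | 8:1 | 1.1190 | 3123 | 2:5:5 | 2.1565 | 0230 | 1:2 | 1.3689 |
| 1; 030 | 3:5 | 1.3482 | 1212 | 7:2 | 1.3769 | 2323 | 7:2 | 1.3769 |
| 1; 303 | 2:5:5 | 2.1565 | 1232 | 8:1 | 1.1190 | 2303 | 4:5 | 1.7652 |
| 1; 320 | 1:8 | 1.6581 | 1312 | 19:8 | 1.5062 | 2023 | 11:16 | 1.7798 |
| 1; 202\* | 1:2 | 1.3689 | 2323 | 13:5 | 1.4765 | 3030 | 5:13 | 1.7846 |
| 1; 230\* | 0:1 | 1.0986 | 2123 | 4:5 | 1.7652 | 3230 | 1:8 | 1.6581 |
| 1; 203\* | 4:5 | 1.7652 | 2313 | 43:56:9 | 2.0584 | 3020 | 8:19 | 1.7886 |
| | | | 1313 | 13:5 | 1.8314 | 2020 | 2:7 | 1.3842 |
| | | | 1213 | 19:5 | 1.7168 | 2320 | 1:11 | 1.2939 |
| | | | 1323 | 43:5 | 1.4860 | 2030 | 5:19 | 1.3815 |
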